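\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\clo}{\mathrm{S}^1}
\newcommand{\Diff}{\mathrm{Diff}_+^{1+\tau}(\clo)}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\clo)}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Arcs of the circle and reduction of cocycles over Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} We give a short proof of Navas's theorem that a bounded cocycle of circle diffeomorphisms of class $C^{1+\tau}$, $\tau>1/2$, over a probability preserving action of a Kazhdan group reduces to the group of rotations. The conjugacy is obtained by an explicit formula from a fixed point of an affine isometric action. It is absolutely continuous, and ergodicity is not needed.

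\medskip

\noindent{\bf Subject classification AMS (2020)}: primary 37A20; secondary 22D55, 37E10.

\section*{Introduction}

Many restrictions on homomorphisms from a Kazhdan group $G$ persist for Borel cocycles over an ergodic action of $G$ preserving a probability measure. Here are three instances.

\smallskip

\noindent (a) A cocycle into a locally compact amenable group reduces to a compact subgroup \cite{Zi}.

\noindent (b) A cocycle into the isometry group of a tree reduces to the stabiliser of a point \cite{AS}.

\noindent (c) For a connected simple Lie group $G$ of higher rank, a cocycle of orientation preserving $C^1$ circle diffeomorphisms reduces to the rotations \cite{WZ}.

\smallskip

A.~Navas \cite[Theorem A]{Na06} obtained the conclusion of (c) for all Kazhdan groups, in higher regularity. The purpose of this note is to give a direct proof of his theorem. The terminology is recalled in \S 1.

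\begin{thmA}
Let $G$ be a Kazhdan group with a measure preserving Borel action on a probability space $(\Omega,\mu)$. Let $\tau>1/2$, and let $\alpha:G\times\Omega\to\Diff$ be a Borel cocycle such that $\alpha(g,\cdot)$ is essentially bounded in $\Diff$ for every $g\in G$. Then $\alpha$ is cohomologous in $\Homeo$ to a cocycle of rotations. The conjugating homeomorphisms and their inverses can be chosen absolutely continuous.
\end{thmA}

In \cite{Na06} the action is also assumed to be ergodic, and absolute continuity is not asserted. (That paper contains a separate theorem on products of groups, which we do not discuss.) The proof there passes to the threefold cover of the circle and uses property (T) to find an equivariant field of stable geodesic currents. It then shows that $\Homeo$ acts smoothly on the space of these currents, applies Zimmer's reduction lemma, and identifies the stabilisers through the convergence group theorem \cite{CJ,Ga,Tu}. For homomorphisms, the case first treated in \cite{Na02}, the convergence group theorem can be replaced by a study of elements with three fixed points together with H\"older's theorem on free actions; see \cite[\S 2.9]{BHV} and \cite[Chapter 5]{Na11}.

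Of these ingredients we keep only the use of property (T). We apply it on the space of arcs $I$ of the circle, to the kernel $1/|I|$. This gives an equivariant field of infinite measures $\nu$ on that space, and the point is that
$$
e^{-4\,\nu\{J\,:\,J\supset I\}}\;d\nu(I)
$$
is a \emph{finite} measure. This is checked by computing one elementary integral. The distribution of the initial point of $I$ is then equivalent to Lebesgue measure, and its distribution function is the conjugacy.

Several ideas are borrowed. The affine action and the estimate of Lemma \ref{holder} are variants of those of Navas \cite{Na02,Na06}, which have antecedents in \cite{PS,Re}. The arcs take over the role of the threefold cover, a device due to D.~Witte Morris. The function $\nu\{J:J\supset I\}$ is an analogue of Geroch's volume functions in Lorentzian geometry \cite{Ge}, with inclusion as the causal order; see \cite{Mo} for the link between Lorentz surfaces and circle actions. The final passage from measures to rotations is standard, and is also used in \cite{WZ}. What we add is the explicit construction of a finite measure in Proposition \ref{main}.

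Section 1 fixes conventions, and \S 2 contains the proof of Theorem A.

\medskip

\noindent{\bf Remark.} The extension to exponents slightly below $1/2$ indicated in \cite{Na06} follows from the same formula. We record it in the Appendix.

\section{Preliminaries}

\subsection{Cocycles}

We write $\clo=\mathbb{R}/\mathbb{Z}$, with its usual distance $d$, and we may assume that $\tau\le1$. Products of Borel spaces carry the product $\sigma$-algebra. The Borel structure of $\Homeo$ is generated by the evaluations $f\mapsto f(u)$.

The \emph{cocycle} identity is $\alpha(gh,x)=\alpha(g,hx)\,\alpha(h,x)$. Cocycles $\alpha$ and $\beta$ are \emph{cohomologous} in $\Homeo$ when
$$
\beta(g,x)=\varphi_{gx}\circ\alpha(g,x)\circ\varphi_x^{-1}
$$
for a Borel map $x\mapsto\varphi_x\in\Homeo$. Both identities are required for each choice of group elements and almost every $x$.

The boundedness hypothesis says that, for each $g$, the $C^\tau$ norm of the derivative $\alpha(g,x)'$ is essentially bounded in $x$. Since $\alpha(g,x)^{-1}=\alpha(g^{-1},gx)$, these derivatives are also essentially bounded away from zero. Hence there is $M_g<\infty$ such that, for almost every $x$, the map $f=\alpha(g,x)$ satisfies
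\begin{equation}\label{bound}
|\log f'(u)-\log f'(v)|\le M\,d(u,v)^\tau\qquad(u,v\in\clo)
\end{equation}
with $M=M_g$.

\subsection{The fixed point property}

As in \cite{Na06}, Kazhdan groups are locally compact, and property (T) is used in the following form: \emph{every continuous affine isometric action on a separable real Hilbert space has a fixed point.} This is the definition adopted in \cite{Na06}. It follows from Kazhdan's definition by Delorme's theorem \cite[Theorem 2.12.4]{BHV}.

Our action will be given by Borel formulas, so we recall why continuity is automatic. For countable discrete groups there is nothing to check.

\begin{lem}\label{fixed}
Let $A$ be an affine isometric action of a Kazhdan group $G$ on $L^2(Y)$, where $Y$ is a probability space. Suppose that for each $K\in L^2(Y)$ the functions $A(g)K$, $g\in G$, are the sections of a Borel function on $G\times Y$. Then $A$ is continuous and has a fixed point.
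\end{lem}

\begin{proof}
A Borel function on $G\times Y$ is measurable for the $\sigma$-algebra generated by countably many rectangles, so every orbit is separable. Thus, given $K$ and $\varepsilon>0$, countably many left translates of the Borel set $E=\{g:\|A(g)K-K\|<\varepsilon\}$ cover $G$, and $E$ contains a set of finite positive Haar measure. By the Steinhaus--Weil theorem, $E^{-1}E$ is a neighbourhood of the identity. On it $\|A(g)K-K\|<2\varepsilon$, so $A$ is continuous. Now apply property (T) to the closed affine hull of an orbit.
\end{proof}

\section{Reduction to the rotations}

\subsection{The space of arcs}

For distinct $u,v\in\clo$, let $I=[u,v]$ be the closed arc going from $u$ to $v$ in the positive direction, and let $|I|\in(0,1)$ be its length. We give the space $X$ of these arcs the probability measure $dI=du\,dv$. In the coordinates $u$ and $t=|I|$, this is the measure $du\,dt$ on $\clo\times(0,1)$.

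An element $f$ of $\Diff$ acts on $X$, preserving inclusion, with Jacobian $f'(u)f'(v)$. For a real Borel function $F$ on $X$, put
$$
f^*F(I)=F(f(I))\,\sqrt{f'(u)f'(v)},\qquad I=[u,v].
$$
Then $(f_1f_2)^*=f_2^*f_1^*$, and $f^*$ preserves the norm of $L^2(X)$. The function
$$
\Lambda(I)=1/|I|
$$
is not square integrable, but $f^*$ changes it by a square integrable function.

\begin{lem}\label{holder}
If $f$ satisfies \eqref{bound}, then $\|f^*\Lambda-\Lambda\|_2\le(e^M-1)/\sqrt{2\tau-1}$.
\end{lem}

\begin{proof}
Let $I=[u,v]$. By the mean value theorem, $|f(I)|=f'(w)|I|$ for some $w\in I$. So $f^*\Lambda(I)=e^s/|I|$, where
$$
s=\tfrac12\log f'(u)+\tfrac12\log f'(v)-\log f'(w),\qquad |s|\le M|I|^\tau .
$$
By convexity, $|e^s-1|\le(e^M-1)|I|^\tau$. Hence $|f^*\Lambda(I)-\Lambda(I)|\le(e^M-1)|I|^{\tau-1}$, and $\int_0^1t^{2\tau-2}\,dt=1/(2\tau-1)$.
\end{proof}

\subsection{The affine action and its fixed point}

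For a Borel function $F$ on $\Omega\times X$, write $F_x=F(x,\cdot)$ and set
$$
\big(\theta(g^{-1})F\big)_x=\alpha(g,x)^*F_{gx}.
$$
By the cocycle identity, $\theta$ is a linear action of $G$ on Borel functions modulo null sets. Since $\mu$ is invariant, it preserves the norm of $\mathcal H=L^2(\Omega\times X)$. Regard $\Lambda$ as a function on $\Omega\times X$. Lemma \ref{holder} gives $\theta(g)\Lambda-\Lambda\in\mathcal H$ for every $g$, so
$$
A(g)K=\theta(g)(\Lambda+K)-\Lambda
$$
is an affine isometric action on $\mathcal H$. By Lemma \ref{fixed}, it fixes some $K$. Choose a Borel representative with $K_x\in L^2(X)$ for all $x$, and let $F_x=\Lambda+K_x$. For every $g$ and almost every $x$, we have
\begin{equation}\label{equiv}
F_x=\alpha(g,x)^*F_{gx}\quad\text{a.e. on }X.
\end{equation}

\subsection{From kernels to finite measures}

For a function $F=\Lambda+K$ on $X$, with $K\in L^2(X)$, define
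$$
V_F(I)=\int_{J\supset I}F(J)^2\,dJ,
\qquad
\rho_F(u)=\int_{\clo}e^{-4V_F([u,v])}\,F([u,v])^2\,dv .
$$
Each $V_F(I)$ is finite, because $\Lambda(J)\le1/|I|$ for $J\supset I$. Changing $F$ on a null set does not affect $V_F$, and changes $\rho_F$ only on a null set.

\begin{prop}\label{main}
The function $\rho_F$ is integrable and almost everywhere positive. Moreover, $\rho_{f^*F}=(\rho_F\circ f)\,f'$ for every $f\in\Diff$.
\end{prop}

\begin{proof}
\emph{Integrability.} The initial points of the arcs of length $t>|I|$ that contain $I$ fill an interval of length $t-|I|$. Therefore
\begin{equation}\label{log}
\int_{J\supset I}\frac{dJ}{|J|^2}=\int_{|I|}^1\frac{t-|I|}{t^2}\,dt=\log\frac1{|I|}-1+|I| .
\end{equation}
Since $\Lambda^2\le2F^2+2K^2$, it follows that $2V_F(I)\ge\log(1/|I|)-1-2\|K\|_2^2$. With $C=\exp(2+4\|K\|_2^2)$, we get
$$
e^{-4V_F(I)}F(I)^2\le C\,|I|^2F(I)^2\le C\,\big(1+|K(I)|\big)^2 ,
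$$
and the right-hand side is integrable on $X$.

\emph{Positivity.} If $\rho_F(u)=0$, then $K([u,u+t])=-1/t$ for almost every $t\in(0,1)$, so $\int_0^1K([u,u+t])^2\,dt=\infty$. As $K\in L^2(X)$, this happens only for a null set of points $u$.

\emph{Equivariance.} Since $f$ preserves inclusion, the change of variables $J\mapsto f(J)$ gives $V_{f^*F}(I)=V_F(f(I))$. Hence
\begin{align*}
\rho_{f^*F}(u)&=\int_{\clo}e^{-4V_F([f(u),f(v)])}\,F([f(u),f(v)])^2\,f'(u)f'(v)\,dv\\
&=\rho_F(f(u))\,f'(u).\qedhere
\end{align*}
\end{proof}

\subsection{The conjugacy}\label{conj}

Let $m_x$ be the probability measure on $\clo$ whose density is proportional to $\rho_{F_x}$. By Proposition \ref{main}, it is well defined and equivalent to Lebesgue measure. By the same proposition and \eqref{equiv},
$$
\alpha(g,x)_*\,m_x=m_{gx}
$$
for every $g$ and almost every $x$. Put
$$
\varphi_x(u)=m_x([0,u])\pmod 1,\qquad 0\le u<1 .
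$$
This is an orientation preserving homeomorphism that sends $m_x$ to Lebesgue measure. As these two measures are equivalent, $\varphi_x$ and $\varphi_x^{-1}$ are absolutely continuous. By Tonelli's theorem, applied to the integrals defining $V_{F_x}$, $\rho_{F_x}$ and $m_x$, the map $x\mapsto\varphi_x(u)$ is Borel for each $u$. Thus $x\mapsto\varphi_x$ is Borel.

For every $g$ and almost every $x$, the homeomorphism
$$
\beta(g,x)=\varphi_{gx}\circ\alpha(g,x)\circ\varphi_x^{-1}
$$
preserves orientation and Lebesgue measure, so it is a rotation. On the Borel set where $\beta$ is not a rotation, which is null in $x$ for each $g$, we redefine it to be the identity. Theorem A is proved. \qed

\begin{rem}
When $\Omega$ is a point, the theorem shows that the image of $G$ is abelian. Abelian quotients of discrete Kazhdan groups are finite, so we recover the finiteness theorem of \cite{Na02}.
\end{rem}

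\begin{rem}
It matters that $\Lambda$ stays bounded on long arcs. The symmetric Liouville kernel $\pi/\sin(\pi|I|)$ used in \cite{Na02,Na06} would give $V_F\equiv\infty$. No equivariant construction of a probability measure can succeed for that kernel, since it is invariant under $\mathrm{PSL}(2,\mathbb{R})$.
\end{rem}

\section{Appendix: smaller H\"older exponents}

Assume here that $G$ is second countable and $\Omega$ is standard. By a theorem of Fisher and Margulis \cite[Theorem 1.3(3)]{BFGM}, there is $\varepsilon(G)>0$ such that, for $2\le p<2+\varepsilon(G)$, every continuous affine isometric action of $G$ on the $L^p$ space of a standard probability space has a fixed point. We deduce that Theorem A holds for all $\tau>1/(2+\varepsilon(G))$, and in particular for $\tau=1/2$.

Choose $p$ in this range with $p\tau>1$, and use the definitions
$$
\Lambda(I)=|I|^{-2/p},\qquad f^*F(I)=F(f(I))\,\big(f'(u)f'(v)\big)^{1/p}.
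$$
With $s$ as in Lemma \ref{holder}, we have $f^*\Lambda(I)=e^{2s/p}\Lambda(I)$. So $|f^*\Lambda-\Lambda|$ is at most $(e^M-1)|I|^{\tau-2/p}$, which belongs to $L^p(X)$. The resulting affine isometric action on $L^p(\Omega\times X)$ is continuous by the proof of Lemma \ref{fixed}, and a fixed point gives \eqref{equiv}.

For $F=\Lambda+K$ with $K\in L^p(X)$, put $V_F(I)=\int_{J\supset I}|F(J)|^p\,dJ$. From \eqref{log} and $\Lambda^p\le2^{p-1}(|F|^p+|K|^p)$ we obtain
$$
e^{-2^pV_F(I)}\,|F(I)|^p\le\exp\big(2+2^p\|K\|_p^p\big)\,\big(1+|K(I)|\big)^p .
$$
Define $\rho_F(u)$ by integrating the left-hand side over $v$, where $I=[u,v]$. Then $\rho_F$ is integrable. Its positivity and equivariance are proved as in Proposition \ref{main}, with $p$-th powers of absolute values in place of squares, and \S\ref{conj} applies unchanged.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AS} S.~Adams and R.~Spatzier. Kazhdan groups, cocycles and trees. \emph{Amer. J. Math.} {\bf 112} (1990), 271--287.

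\bibitem{BFGM} U.~Bader, A.~Furman, T.~Gelander and N.~Monod. Property (T) and rigidity for actions on Banach spaces. \emph{Acta Math.} {\bf 198} (2007), 57--105.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's Property (T).} Cambridge University Press, 2008.

\bibitem{CJ} A.~Casson and D.~Jungreis. Convergence groups and Seifert fibered 3-manifolds. \emph{Invent. Math.} {\bf 118} (1994), 441--456.

\bibitem{Ga} D.~Gabai. Convergence groups are Fuchsian groups. \emph{Ann. of Math.} {\bf 136} (1992), 447--510.

\bibitem{Ge} R.~Geroch. Domain of dependence. \emph{J. Math. Phys.} {\bf 11} (1970), 437--449.

\bibitem{Mo} D.~Monclair. Isometries of Lorentz surfaces and convergence groups. arXiv:1402.7179.

\bibitem{Na02} A.~Navas. Actions de groupes de Kazhdan sur le cercle. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 35} (2002), 749--758.

\bibitem{Na06} A.~Navas. Reduction of cocycles and groups of diffeomorphisms of the circle. \emph{Bull. Belg. Math. Soc. Simon Stevin} {\bf 13} (2006), 193--205. arXiv:math/0508640.

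\bibitem{Na11} A.~Navas. \emph{Groups of Circle Diffeomorphisms.} University of Chicago Press, 2011.

\bibitem{PS} A.~Pressley and G.~Segal. \emph{Loop Groups.} Oxford University Press, 1986.

\bibitem{Re} A.~Reznikov. Analytic topology of groups, actions, strings and varieties. arXiv:math/0001135.

\bibitem{Tu} P.~Tukia. Homeomorphic conjugates of Fuchsian groups. \emph{J. Reine Angew. Math.} {\bf 391} (1988), 1--54.

\bibitem{WZ} D.~Witte and R.~J.~Zimmer. Actions of semisimple Lie groups on circle bundles. \emph{Geom. Dedicata} {\bf 87} (2001), 91--121.

\bibitem{Zi} R.~J.~Zimmer. \emph{Ergodic Theory and Semisimple Groups.} Birkh\"auser, 1984.

\end{thebibliography}
\end{small}

\end{document}
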